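\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{\bf LIMITING LAWS FOR BROWNIAN MOTION PENALIZED BY AN ARBITRARY POSITIVE POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $V$ be any positive Radon measure on $\R$. Let $Q_{x,t}$ be Wiener measure weighted by $\exp\{-\frac12\int L^y_tV(dy)\}$, with normalizing constant $Z_t(x)$. With no further assumption, we prove that $Z_{t+s}(x)/Z_t(x)\to e^{-\gamma s/2}$, where $\gamma$ is the bottom of the spectrum of $-d^2/dx^2+V$. We also prove that $Q_{x,t}$ has limit points as $t\to\infty$, and that each is the law of a non-exploding diffusion with drift $\varphi'/\varphi$, where $\varphi''=(V-\gamma)\varphi$. The laws converge if and only if $Z_t(1)/Z_t(0)$ does. In particular they converge for every even $V$.

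We then find exact equivalents of $Z_t(x)$ for regularly decaying potentials, whatever their rate of decay. For $V(y)=\lambda/(1+|y|^\alpha)$, $0<\alpha<2$, where Roynette, Vallois and Yor obtained a logarithmic equivalent, we get $Z_t(x)\sim C\varphi(x)t^{-\alpha/(4+2\alpha)}e^{-S(t)}$ with an explicit function $S$. Finally, we determine which upper bounds on $V$ force convergence, and we show that adding one Dirac mass can destroy it.

\medskip
\noindent{\bf Key words and phrases}: penalization, Feynman--Kac weights, ratio limit theorem, Sturm--Liouville equation, regular variation.

\smallskip
\noindent{\bf AMS subject classifications}: 60J55, 60J60, 60J65, 35K10.

\section{Foreword and perspectives}

Roynette, Vallois and Yor \cite{RVY} obtain limiting laws for exponentially weighted Brownian motion by first computing the rate of decay of the normalizing constant, for one class of potentials at a time. Here the order is reversed. We describe the limiting laws for all potentials without knowing that rate, and then use this description to reach rates which were not known.

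\section{Introduction}

{\bf 2.1} Let $(B_t)$ be the canonical process, $(\F_t)$ its filtration and $(L^y_t)$ its local times. Let $W_x$ be Wiener measure started at $x$, with expectation $E_x$. For a positive Radon measure $V\ne0$ on $\R$, set
\[
A_t=\frac12\int_\R L^y_t\,V(dy),\quad Z_t(x)=E_x[e^{-A_t}],\quad
Q_{x,t}=\frac{e^{-A_t}}{Z_t(x)}\,W_x,\quad \Phi_t(x)=\frac{Z_t(x)}{Z_t(0)} .
\]
Adding a multiple of Lebesgue measure to $V$ changes neither $Q_{x,t}$ nor $\Phi_t$. So potentials bounded from below are also covered.

The generic theorem of \cite{RVY} assumes that $t^kZ_t(x)$ tends to some $\varphi(x)>0$. It concludes that $Q_{x,t}$ tends to the law $P^\varphi_x$ of the solution of
\begin{equation}\label{sde}
X_t=x+\beta_t+\int_0^t\frac{\varphi'}{\varphi}(X_s)\,ds ,
\end{equation}
where $\beta$ is a standard Brownian motion. It is proved there case by case, notably when $\int(1+|y|)V(dy)<\infty$. This integrable case was developed in \cite{NRY} and carried over to stable and L\'evy processes in \cite{YYY,Iba}.

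\medskip
{\bf 2.2} \underline{The generic theorem without its hypothesis}. Put $\mathcal E(f)=\int f'^2dy+\int f^2dV$. For an open interval $I$, let $\gamma(I)$ be the infimum of $\mathcal E(f)$ over Lipschitz functions $f$ with compact support in $I$ and $\int f^2dy=1$. Set
\[
\gamma=\gamma(\R),\qquad \gamma_+=\lim_{r\to\infty}\gamma((r,\infty)),\qquad
\gamma_-=\lim_{r\to\infty}\gamma((-\infty,-r)).
\]
Let $\HH$ be the set of positive solutions of
\begin{equation}\label{SL}
\varphi''(dx)=\varphi(x)\,(V(dx)-\gamma\,dx)
\end{equation}
such that $\varphi(0)=1$. For $\varphi\in\HH$, put $M^\varphi_s=\varphi(B_s)e^{\gamma s/2-A_s}/\varphi(B_0)$.

\begin{theorem}\label{main}
Let $V\neq0$ be any positive Radon measure on $\R$.
\begin{enumerate}
\item For all real $x$ and $s$, $\ \lim_{t\to\infty}Z_{t+s}(x)/Z_t(x)=e^{-\gamma s/2}$.
\item $\HH$ is a point or a compact segment. Every sequence of times tending to infinity has a subsequence along which $\Phi_t$ converges locally uniformly to some $\varphi\in\HH$. For any such limit, $M^\varphi$ is a martingale and the solution of \eqref{sde} does not explode. Along the subsequence, $Q_{x,t}\to P^\varphi_x$ in total variation on $\F_s$, for all $x$ and $s$.
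\item The following are equivalent as $t\to\infty$: $Q_{x,t}$ converges weakly for one $x$; $Q_{x,t}$ converges in total variation on $\F_s$ for all $x$ and $s$; the number $Z_t(1)/Z_t(0)$ converges.
\item These properties hold in each of the following cases:

(a) $V$ is even; \quad (b) $\HH$ is a point; \quad (c) $\max(\gamma_+,\gamma_-)>\gamma$.
\end{enumerate}
\end{theorem}

When the properties in point 3 hold, we say that \emph{the penalization converges}. Case (b) contains all periodic potentials. Case (c) contains all those with $\gamma_+\ne\gamma_-$ and all those tending to $+\infty$ at one end.

\medskip
{\bf 2.3} \underline{Exact rates}. For potentials vanishing at infinity, $\HH$ is a segment $[\psi_-,\psi_+]$. We obtain formulas
\begin{equation}\label{form}
Z_t(x)\sim\psi_+(x)\Theta_+(t)+\psi_-(x)\Theta_-(t)
\end{equation}
with explicit functions $\Theta_\pm$, in two regimes.

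1) Theorem \ref{crit} treats the tails $V((r,\infty))=(c+o(1))/r$, $c\ge0$. It contains the integrable and unilateral cases of \cite{RVY}. It also contains $V(y)=\lambda/(\theta+y^2)$ for all $\lambda,\theta>0$. For this potential, the proof in \cite{RVY} concerns Bessel processes of index $\mu$ and requires $\lambda<8\mu^2+6\mu+1$, which no $\lambda>0$ satisfies in the Brownian case $\mu=-1/2$.

2) Theorem \ref{slow} treats smooth regularly varying tails with $y^2V(y)\to\infty$, of any index in $[-2,0]$. It turns the logarithmic equivalent of \cite{RVY} into a true one.

Together these theorems cover every potential which, near each of $\pm\infty$, is a logarithmico-exponential function tending to zero (Remark \ref{hardy}).

\medskip
{\bf 2.4} \underline{Sharpness}. One might hope that the penalization always converges, or at least that its convergence can be read from the tails of $V$. Theorem \ref{neg} disproves both statements. We do not obtain an explicit equivalent of $Z_t(x)$ for a completely arbitrary $V$.

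\medskip
{\bf 2.5} \underline{Related work}. Ratio limit theorems on a half-line are due to Kesten \cite{Kes} for chains, and to Steinsaltz and Evans \cite{SE} and Kolb and Steinsaltz \cite{KS} for killed diffusions. Ratios of heat kernels are studied by Pinchover \cite{Pin}. There one can use the log-convexity in time of the diagonal of the kernel, a property which $Z_t(x)$ need not have. Our proof of point 1 combines the binomial argument of Kingman and Orey \cite{KO} with the common part of two kernels, as in the zero-two law \cite{OS}.

For inverse square potentials and rapidly decreasing initial data, precise asymptotics are given by Ishige and Mukai \cite{IM}. For potentials of order $|y|^{-\alpha}$, $0<\alpha<2$, Yafaev \cite{Yaf} found the low energy spectral asymptotics, and Chen and Wang \cite{CW} proved two-sided heat kernel bounds, which do not yield an equivalent. The approximation in Section \ref{Sslow} starts from the classical WKB ansatz. See \cite{DBK} for its formal use in a related problem.

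Letting two regions dominate in turn is the mechanism of the heat kernel counterexamples of Kozma \cite{Koz} and Li \cite{Li}, and we use it in the first part of Theorem \ref{neg}. The second part is inspired by the sensitivity of double wells to small perturbations \cite{Sim}.

\medskip
{\bf 2.6} After the preliminaries of Section \ref{Sprel}, Theorem \ref{main} is proved in Section \ref{Sgen}. Sections \ref{Scrit} and \ref{Sslow} give the exact rates, and Section \ref{Sneg} gives the counterexamples.

\section{Preliminaries}\label{Sprel}

{\bf 3.1} Let $T_a$ be the hitting time of $a$ and $\tau_I$ the exit time from $I$. We use the following standard facts (\cite[Chap.~6]{FOT}, \cite[\S4.11]{IMK}). The semigroup $\Pi^I_tf(x)=E_x[e^{-A_t}f(B_t);\tau_I>t]$ is associated with the form $\frac12\mathcal E$ with Dirichlet conditions, so its $L^2$ norm is $e^{-\gamma(I)t/2}$. It has a continuous, positive, symmetric density $\pi^I_t(x,y)$, bounded by the Gaussian density. We omit $I$ when $I=\R$.

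\begin{lemma}\label{basic}
\begin{enumerate}
\item If $b<\gamma(I)/2$, then $\sup_{x\in I}\Pi^I_t1(x)\le Ce^{-bt}$. If moreover $I\ne\R$, then $\sup_{x\in I}E_x[e^{b\tau_I-A_{\tau_I}}]<\infty$.
\item $t^{-1}\log Z_t(x)\to-\gamma/2$ for every $x$.
\item $\sup_x\int|\pi_{1+s}(x,y)-\pi_1(x,y)|\,dy\to0$ as $s\downarrow0$.
\item $\gamma(I)>\gamma$ if $I$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Split according to whether $|B_t-x|>Kt$. Since $\|\pi^I_1(x,\cdot)\|_2\le1$, we get for $t\ge1$
\[
\Pi^I_t1(x)\le2e^{-K^2t/2}+\sqrt{2Kt}\,e^{-\gamma(I)(t-1)/2}.
\]
Take $K$ large. For the second assertion, apply the first with a larger $b$ and sum over the events $\{n<\tau_I\le n+1\}$.

2) The upper bound follows from 1). Let $f\ge0$ be Lipschitz with compact support and $\|f\|_2=1$. Both $1$ and $\pi_1(x,\cdot)$ dominate a positive multiple of $f$. Jensen's inequality for the spectral measure gives $Z_{t+1}(x)\ge c\langle f,\Pi_tf\rangle\ge ce^{-t\mathcal E(f)/2}$, and $\mathcal E(f)$ can be taken arbitrarily close to $\gamma$.

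3) By the spectral theorem,
\[
|\pi_{1+s}(x,y)-\pi_1(x,y)|\le\|\pi_{1/4}(x,\cdot)\|_2\,\|\Pi_{1/2+s}-\Pi_{1/2}\|_{2\to2}\,\|\pi_{1/4}(y,\cdot)\|_2\le Cs .
\]
Use this for $|x-y|\le s^{-1/2}$, and the Gaussian bound elsewhere.

4) Otherwise the minimizer on $I$, extended by zero, would be a minimizer on $\R$. It would be a non-zero solution of \eqref{SL} vanishing on an interval, which is impossible.
\end{proof}

{\bf 3.2} The solutions of \eqref{SL} equal to $1$ at $0$ form an affine line. Its direction is the solution $\chi$ with $\chi(0)=0$, $\chi'(0)=1$, which changes sign at $0$. A non-negative solution with a zero vanishes identically. Hence $\HH$, if not empty, is a point or a compact segment. The ratio of two distinct elements of $\HH$ is strictly monotone, because their Wronskian is a non-zero constant. So an element of $\HH$ is determined by its value at $1$.

For $\varphi\in\HH$, $M^\varphi$ is a positive local martingale by the It\^o--Tanaka formula. By Girsanov's theorem, it is a martingale if the solution of \eqref{sde} does not explode, and then $P^\varphi_x=M^\varphi_s\,W_x$ on $\F_s$. By Feller's test \cite[\S5.5]{KSh}, explosion to $+\infty$ is possible only if
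\begin{equation}\label{feller}
\int_0^\infty\varphi^2(z)\int_z^\infty\varphi^{-2}(y)\,dy\,dz<\infty .
\end{equation}

{\bf 3.3} Suppose $\gamma=0$. The elements of $\HH$ are then convex, and they are unbounded since $V\ne0$. Two of them are the classical monotone solutions \cite[\S4.6]{IMK}, defined by $\psi_\pm(0)=1$ and
\begin{equation}\label{psi}
E_x[e^{-A_{T_y}}]=\frac{\psi_+(x)}{\psi_+(y)}\quad(x\le y),\qquad
E_x[e^{-A_{T_y}}]=\frac{\psi_-(x)}{\psi_-(y)}\quad(x\ge y).
\end{equation}
By optional stopping at $T_0$, any $\varphi\in\HH$ dominates $\psi_+$ on $(-\infty,0]$ and $\psi_-$ on $[0,\infty)$. Thus $\psi_\pm$ are the endpoints of $\HH$.

For regular variation (uniform convergence, Potter's bounds, Karamata's theorems) we refer to \cite{BGT}.

\section{The general case}\label{Sgen}

The proof of Theorem \ref{main} rests on two lemmas. The first is not specific to Brownian motion.

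\begin{lemma}\label{ratio}
Let $(\Pi_t)$ be any sub-Markov semigroup with densities satisfying point 3 of Lemma \ref{basic}. Suppose that $t^{-1}\log\Pi_t1(x)\to-b>-\infty$. Then $\Pi_{t+s}1(x)/\Pi_t1(x)\to e^{-bs}$, locally uniformly in $s\in\R$.
\end{lemma}

\begin{proof}
Let $G_t=e^{bt}\Pi_t$ and $F(t)=G_t1(x)$, so that $\log F(t)=o(t)$. Norms below are operator norms on bounded functions. Fix $s\in(0,1]$ so small that $\|G_{1+s}-G_1\|\le\delta:=e^{-b}/8$. Let $K$ be the kernel whose density is the minimum of the densities of $G_1$ and $G_{1+s}$. Then
\[
G_1=K+R,\qquad G_{1+s}=K+R',\qquad\|K\|\le e^b,\qquad\|R+R'\|\le\delta,
\]
where $K,R,R'$ are positive kernels. Write $t=m(2+s)+u$, with $m$ an integer and $0\le u<3$. Consider the polynomial in $w$
\begin{equation}\label{poly}
\sum_ja_jw^j:=\Big(\frac{G_1+wG_{1+s}}2\Big)^{2m}G_u1(x)
=\Big(\frac{1+w}2K+\frac{R+wR'}2\Big)^{2m}G_u1(x).
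\end{equation}
The first expression gives $a_j=4^{-m}\binom{2m}jF(t+(j-m)s)$. Hence $\log a_m$ and $\log\sum_ja_j$ are both $o(m)$.

Expand the second expression into $4^m$ ordered products. Each is a polynomial with non-negative coefficients. The products containing $K$ fewer than $m$ times have total value at $w=1$ at most $4^m(e^b\delta)^me^{3b}=e^{3b}2^{-m}$. Each of the others is $(\frac{1+w}2)^m$ times a polynomial with non-negative coefficients. So, with $q_i=2^{-m}\binom mi$,
\[
0\le a_j-\sum_lc_l\,q_{j-l}\le e^{3b}2^{-m},\qquad\text{where }c_l\ge0\text{ and }\sum_lc_l\le\sum_ja_j .
\]
Let $0<\varepsilon<1$ and let $m$ be large. If $|i-m/2|\le\varepsilon m/8$, then $q_{i+1}/q_i=(m-i)/(i+1)$ is within $\varepsilon$ of $1$. Otherwise $q_i$ and $q_{i+1}$ are at most $e^{-cm}$, with $c=c(\varepsilon)>0$. Therefore
\[
|a_{m+1}-a_m|\le\varepsilon a_m+e^{-cm}\sum_ja_j+e^{3b}2^{-m}=(\varepsilon+o(1))\,a_m .
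\]
Since $a_{m+1}/a_m=\frac m{m+1}F(t+s)/F(t)$, we get $F(t+s)/F(t)\to1$. This holds for all small $s>0$, hence for all real $s$. Local uniformity follows from the monotonicity of $t\mapsto\Pi_t1(x)$.
\end{proof}

Lemmas \ref{basic} and \ref{ratio} prove point 1 of Theorem \ref{main}. Iterating it, we find for each $b>\gamma/2$ and each $z$ a constant $C$ such that
\begin{equation}\label{potter}
Z_{t-s}(z)\le Ce^{bs}Z_t(z),\qquad0\le s\le t .
\end{equation}

\begin{lemma}\label{exit}
Let $I$ be an open interval with $\gamma(I)>\gamma$, and let $\tau=\tau_I$. For each finite endpoint $z$ of $I$, the function $h_z(x)=E_x[e^{\gamma\tau/2-A_\tau};B_\tau=z]$ is bounded on $I$. Uniformly in $x\in I$,
\begin{equation}\label{exitf}
Z_t(x)=\sum_z\big(h_z(x)+o(1)\big)Z_t(z),\qquad t\to\infty .
\end{equation}
If $I$ is bounded, $h_z$ solves \eqref{SL} on $I$.
\end{lemma}

\begin{proof}
Boundedness is given by Lemma \ref{basic}. Choose $\gamma/2<b<b'<\gamma(I)/2$. The strong Markov property gives
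\[
Z_t(x)=\Pi^I_t1(x)+\sum_zZ_t(z)\,E_x\Big[e^{-A_\tau}\frac{Z_{t-\tau}(z)}{Z_t(z)};\ \tau\le t,\ B_\tau=z\Big].
\]
The first term is $O(e^{-bt})=o(Z_t(z))$. In the expectation, the ratio tends to $e^{\gamma\tau/2}$ uniformly on $\{\tau\le T\}$. The event $\{\tau>T\}$ contributes at most $Ce^{-(b'-b)T}$, by \eqref{potter} and Lemma \ref{basic}, and likewise for $h_z$. This proves \eqref{exitf}.

If $I$ is bounded, \eqref{SL} has a solution $h$ on $I$ with any given boundary values, since $\gamma<\gamma(I)$. Stop the local martingale $h(B_s)e^{\gamma s/2-A_s}$ at $t\wedge\tau$ and let $t\to\infty$. This gives $h=\sum_zh(z)h_z$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, points 2--4]
a) Apply Lemma \ref{exit} to $I=(-r,r)$. Taking $x=0$ shows that $\Phi_t(\pm r)$ is bounded. Along any sequence on which these two numbers converge, $\Phi_t$ converges uniformly on $I$ to a non-negative solution of \eqref{SL}. A diagonal argument gives a locally uniform limit $\varphi\in\HH$. In particular $\HH\neq\emptyset$.

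b) Suppose $\gamma_+>\gamma$. For large $r$, Lemma \ref{exit} applies to $(r,\infty)$. So every limit point $\varphi$ satisfies
\begin{equation}\label{half}
\varphi(x)=\varphi(r)\,E_x[e^{\gamma T_r/2-A_{T_r}}],\qquad x>r,
\end{equation}
and is bounded on $(r,\infty)$.

c) Suppose that a limit point $\varphi$ satisfies \eqref{feller}. Let $\epsilon(r)$ be the part of that integral over $z>r$. Let $f=\varphi g$ be Lipschitz with compact support in $(r,\infty)$. By the Cauchy--Schwarz inequality, $g(z)^2\le\int_z^\infty\varphi^{-2}\cdot\int g'^2\varphi^2$. An integration by parts then gives
\[
\int f^2\le\epsilon(r)\int g'^2\varphi^2=\epsilon(r)\Big(\mathcal E(f)-\gamma\int f^2\Big).
\]
As $\epsilon(r)\to0$, we get $\gamma_+=\infty$. By b), $\varphi$ is bounded near $+\infty$. Then $\int^\infty\varphi^{-2}=\infty$, which contradicts \eqref{feller}. The same argument applies at $-\infty$. Hence there is no explosion, and $M^\varphi$ is a martingale.

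d) For $t>s$, the density of $Q_{x,t}$ on $\F_s$ is $e^{-A_s}Z_{t-s}(B_s)/Z_t(x)$. By point 1, it tends pointwise to $M^\varphi_s$ along the subsequence. Since $E_x[M^\varphi_s]=1$, Scheff\'e's lemma completes the proof of point 2.

e) An element $\varphi$ of $\HH$ is determined by $\varphi(1)$. A limit point $\varphi$ is also determined by the law $P^\varphi_x$ for any single $x$, through the density $M^\varphi_1$. So each property in point 3 says that $\Phi_t$ has exactly one limit point.

This is clear in case (b), and it follows from \eqref{half} or its mirror image in case (c). In case (a), all limit points are even. Two of them differ by a multiple of $\chi$, which is not even, so they coincide.
\end{proof}

\section{The critical case}\label{Scrit}

In this section we assume that
\begin{equation}\label{tail}
\lim_{r\to\infty}rV((r,\infty))=c\in[0,\infty),\qquad\text{and we set}\quad k=\frac{1+\sqrt{1+4c}}4 .
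\end{equation}
Test functions supported in $[r,2r]$ show that $\gamma=0$.

\begin{theorem}\label{crit}
Assume \eqref{tail}. Assume also that $rV((-\infty,-r))\to c$, or that $\psi_+(r)/\psi_-(-r)\to0$. Then
\begin{equation}\label{critf}
Z_t(x)\sim\frac{\Gamma(k+\frac12)}{2^k\,\Gamma(2k+\frac12)}
\left(\frac{\psi_+(x)}{\psi_+(\sqrt t)}+\frac{\psi_-(x)}{\psi_-(-\sqrt t)}\right),\qquad t\to\infty,
\end{equation}
and $Z_t(x)$ is regularly varying with index $-k$. The penalization converges if and only if $\psi_+(r)/\psi_-(-r)$ has a limit in $[0,\infty]$.
\end{theorem}

\begin{exam}
Let $V(y)=\lambda/(\theta+y^2)$ with $\lambda,\theta>0$. Then $c=\lambda$. Infinity is a regular singular point of \eqref{SL}, so $\psi_\pm(\pm r)\sim Cr^{2k}$. Hence $t^kZ_t(x)$ has a positive limit.
\end{exam}

The next lemma is classical when $V$ is a function \cite{Mar}.

\begin{lemma}\label{ric}
Assume \eqref{tail}, and let $b=\psi_+'/\psi_+$ (right derivative). Then $rb(r)\to2k$. In particular $\psi_+$ is regularly varying with index $2k$.
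\end{lemma}

\begin{proof}
We have $db=V-b^2dr$. So $m(r)=r\{b(r)+V((r,\infty))\}-c$ is locally Lipschitz, $m=rb+o(1)$, and almost everywhere
\[
rm'=m+c-(m+o(1))^2 .
\]
Convexity gives $rb(r)\ge1-1/\psi_+(r)$, so $m\ge1/2$ eventually. Fix $\varepsilon>0$. For large $r$, the right side is at least a positive constant when $1/2\le m\le2k-\varepsilon$, and at most a negative constant when $m\ge2k+\varepsilon$. Since $\int^\infty dr/r=\infty$, it follows that $m\to2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
1) The function $h(r)=1/\psi_+(r)+1/\psi_-(-r)$ is regularly varying with index $-2k$. The supermartingale property of $M^{\psi_\pm}$ and the bound $\pi_{t/2}\le t^{-1/2}$ give
\begin{equation}\label{three}
E_x[e^{-A_t};\pm B_t>\varepsilon\sqrt t]\le\frac{\psi_\pm(x)}{\psi_\pm(\pm\varepsilon\sqrt t)},\qquad
E_x[e^{-A_t};|B_t|\le\varepsilon\sqrt t]\le2\varepsilon Z_{t/2}(x).
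\end{equation}
Take $\varepsilon=2^{-k-3}$. Then $n(t)=Z_t(x)/h(\sqrt t)$ satisfies $n(t)\le\frac12n(t/2)+C$ for large $t$, so $n$ is bounded. Consequently, for every $\varepsilon>0$, the last term in \eqref{three} is at most $C\varepsilon h(\sqrt t)$, with $C$ independent of $\varepsilon$.

2) Let $X$ solve \eqref{sde} with $\varphi=\psi_+$. Its drift $b$ is non-negative, and bounded on $[0,\infty)$, so $X$ does not explode. The scale density $\psi_+^{-2}$ is integrable at $+\infty$ and not at $-\infty$, so $X_s\to+\infty$ almost surely. By Lemma \ref{ric}, the drift $1+2X_sb(X_s)$ of $X_s^2$ tends almost surely to $4k+1$.

Thus the finite variation part of $Y_u=X_{tu}^2/t$ tends to $(4k+1)u$, locally uniformly in $u$, as $t\to\infty$. The bracket of $Y$ is $4\int_0^u|Y_s|ds$, and $Y_0\to0$. The martingale problem for $2|y|\partial_y^2+(4k+1)\partial_y$ is well posed and has continuous coefficients. Under these conditions, \cite[Theorem 7.4.1]{EK} gives the convergence in law of $Y$ to the solution started at $0$, which is a squared Bessel process of dimension $4k+1$. Hence $X_t/\sqrt t\to R$ in law, where $R>0$ and $R^2/2$ is gamma$(2k+\frac12)$ distributed.

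3) The ratio $\psi_+(r)/\psi_+(ur)$ tends to $u^{-2k}$ uniformly in $u\ge\varepsilon$. Therefore
\[
\psi_+(\sqrt t)\,E_x[e^{-A_t};B_t>\varepsilon\sqrt t]
=\psi_+(x)E\Big[\frac{\psi_+(\sqrt t)}{\psi_+(X_t)};X_t>\varepsilon\sqrt t\Big]
\longrightarrow\psi_+(x)E[R^{-2k};R>\varepsilon].
\]
Under the first alternative of the theorem, the same argument applies on the left. Under the second, the left contribution is $o(h(\sqrt t))$ by \eqref{three}. Now let $\varepsilon\to0$ and use 1). Since $E[R^{-2k}]=2^{-k}\Gamma(k+\frac12)/\Gamma(2k+\frac12)$, we obtain \eqref{critf}. The remaining assertions follow from Lemma \ref{ric} and point 3 of Theorem \ref{main}.
\end{proof}

\section{The slowly decreasing case}\label{Sslow}

Fix $x_0\ge1$. A smooth function $v>0$ on $[x_0,\infty)$ is called \emph{admissible}, with exponent $\alpha\in[0,2]$, if $v'<0<v''$ and, as $x\to\infty$,
\begin{equation}\label{adm}
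v\to0,\qquad x^2v\to\infty,\qquad\frac{xv''}{v'}\to-1-\alpha,\qquad
\frac{x^2v'''}{v'}=O(1),\qquad\frac{x^3v''''}{v'}=O(1).
\end{equation}
Suppose that $V(dx)=v(x)dx$ on $(x_0,\infty)$. Then $\gamma=0$. Define
\begin{equation}\label{defS}
S(t)=\min_{y\ge x_0}\Big\{\frac t2v(y)+\int_{x_0}^y\sqrt{v(u)-v(y)}\,du\Big\}.
\end{equation}
As shown below, the minimum is attained at the unique solution $Y(t)$ of $\int_{x_0}^Y(v(u)-v(Y))^{-1/2}du=t$. Set
\begin{equation}\label{defTh}
\kappa(x)=\psi_+(x)v(x)^{1/4}\exp\Big\{-\int_{x_0}^x\sqrt v\Big\},\qquad
\Theta_+(t)=\frac1{\kappa(Y(t))}\sqrt{\frac{2Y(t)}{(2+\alpha)t}}\;e^{-S(t)} .
\end{equation}
If $\alpha<2$, then $\kappa$ has a finite positive limit, by \eqref{mu} below. When the left tail of $V$ is admissible, $\Theta_-$ is defined by reflection.

\begin{theorem}\label{slow}
Suppose that $V$ has density $v_+(x)$ on $(x_0,\infty)$ and $v_-(-x)$ on $(-\infty,-x_0)$, where $v_\pm$ are admissible, with possibly different exponents. On $[-x_0,x_0]$, $V$ is arbitrary. Then, for every $x$,
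\[
Z_t(x)\sim\psi_+(x)\Theta_+(t)+\psi_-(x)\Theta_-(t),\qquad t\to\infty .
\]
The penalization converges if and only if $\Theta_+/\Theta_-$ has a limit in $[0,\infty]$.
\end{theorem}

\begin{coro}\label{power}
Let $V(y)=\lambda/(1+|y|^\alpha)$ with $\lambda>0$ and $0<\alpha<2$. Let $\varphi$ be the even element of $\HH$. Then $Q_{x,t}\to P^\varphi_x$, and for some $C>0$,
\[
Z_t(x)\sim C\varphi(x)\,t^{-\frac\alpha{4+2\alpha}}e^{-S(t)},\qquad
S(t)\sim Kt^{\frac{2-\alpha}{2+\alpha}},\qquad
K=\frac{2+\alpha}{4-2\alpha}(\lambda d_\alpha^{\,\alpha})^{\frac2{2+\alpha}},
\]
where $d_\alpha=\int_0^1(z^{-\alpha}-1)^{-1/2}dz$. If $\alpha>2/3$, one may replace $S(t)$ by $Kt^{(2-\alpha)/(2+\alpha)}$ in the first formula, at the cost of changing $C$.
\end{coro}

We first approximate, uniformly in time, the function
\[
Z^r_t(x)=E_x[e^{-A_t};T_r>t],\qquad x\ge r>x_0 .
\]
Theorem \ref{main} then joins the two half-lines. Until the proof of Theorem \ref{slow} we write $v=v_+$. The constants $c,C>0$ and all $O(\cdot)$ estimates are uniform in $t\ge0$ and $x\ge x_0$.

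\subsection{An approximate solution}

Let $g=-xv'$. By \eqref{adm}, $xg'/g\to-\alpha$, so $g$ is regularly varying with index $-\alpha$, and $g/v\to\alpha$. Moreover
\[
x\sqrt g\to\infty,\qquad v^{(j)}=O(g/x^j)\ \ (1\le j\le4),\qquad g^{(j)}=O(g/x^j)\ \ (j=1,2).
\]
Integrating $g(z)/z$ over $[u,y\wedge2u]$ gives
\begin{equation}\label{vdiff}
v(u)-v(y)\ge c\,g(u)(1-u/y),\qquad x_0\le u\le y .
\end{equation}

a) Put $\nu=-v'/(4v)$ and $\mu=\kappa'/\kappa$, so that $b=\psi_+'/\psi_+=\sqrt v+\nu+\mu$. The equation $b'+b^2=v$ becomes
\begin{equation}\label{star}
2\sqrt v\,\mu+(\nu+\mu)'+(\nu+\mu)^2=0 .
\end{equation}
Equivalently, $\mu'+(\sqrt v+\nu+b)\mu=-\nu'-\nu^2=O(x^{-2})$. As $\nu,b\ge0$, we get $|\mu|'+\sqrt v\,|\mu|\le Cx^{-2}$ almost everywhere. The function $f=1/(x^2\sqrt v)$ satisfies $f'+\sqrt v f\sim x^{-2}$. Comparison with a large multiple of $f$, and then \eqref{star}, give
\begin{equation}\label{mu}
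\mu=O\big(1/(x^2\sqrt v)\big)=o(1/x),\qquad\mu'=O(x^{-2}).
\end{equation}
In particular $\kappa$ is slowly varying.

\smallskip
b) Let $\xi(t,y)$ solve $\ddot\xi=v'(\xi)/2$, $\xi(0)=y$, $\dot\xi(0)=0$, until it reaches $x_0$. It reaches $x\le y$ at time
\[
\TT(x,y)=\int_x^y(v(u)-v(y))^{-1/2}du .
\]
The function $J=\partial_y\xi$ solves $\ddot J=v''(\xi)J/2$, $J(0)=1$, $\dot J(0)=0$. Hence $J\ge1$ and $\dot J\ge0$. It follows that $\TT_y=J/|\dot\xi|>0$ and that $\TT(x,\cdot)$ increases from $0$ to $\infty$. So the equation $\xi(t,y)=x$ defines a smooth function $y=y(t,x)\ge x$, with $0<y_x=1/J\le1$. From now on $y$ denotes this function. Set
\[
p=-\dot\xi(t,y)=\sqrt{v(x)-v(y)},\qquad\ell=\tfrac12\log y_x,\qquad D=\partial_t-p\,\partial_x .
\]
The operator $D$ is differentiation along the trajectories $\xi$, and
\begin{equation}\label{D}
Dy=0,\quad Dp=-\tfrac12v',\quad D\ell=\tfrac12p_x,\quad p_x=-\dot J/J\le0,\quad D(F_x)=(DF)_x+p_xF_x .
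\end{equation}
The derivative of $z\mapsto\frac t2v(z)+\int_x^z\sqrt{v(u)-v(z)}\,du$ is $\frac12v'(z)(t-\TT(x,z))$. So its minimum $S(t,x)$ over $z\ge x$ is attained at $y$, and
\[
S_x=-p,\qquad S_t=\tfrac12v(y)=\tfrac12(v-p^2),\qquad S(t,x_0)=S(t),\qquad y(t,x_0)=Y(t).
\]

c) The approximate solution is
\[
U(t,x)=e^{\ell-S(t,x)}\,\kappa(x)/\kappa(y).
\]
We have $U(0,x)=1$. Also $U$ is bounded on bounded time intervals, because $\ell\le0\le S$, $\mu$ is bounded and $y-x\le t\sqrt{v(x_0)}$. Let $\omega=\ell_x+\mu(x)-\mu(y)y_x$. From \eqref{D},
\[
U_x/U=p+\omega,\qquad U_t/U=p(\omega-\mu)+\tfrac12(p_x+p^2-v).
\]
Hence, for any smooth $H$,
\begin{equation}\label{conj}
(\partial_t-\tfrac12\partial_x^2+\tfrac12v)(UH)=U\,(\LL H-\RR H),
\end{equation}
where $\LL=D-\omega\partial_x-\frac12\partial_x^2$ and $\RR=p\mu+\frac12(\omega_x+\omega^2)$.

\begin{lemma}\label{err}
We have $\partial_x^jp=O(\sqrt g/x^j)$ for $1\le j\le3$, and
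\[
y_{xx}=O(1/x),\qquad\omega=O(1/x),\qquad\RR=O(x^{-2}).
\]
If $\alpha=2$, then $\RR=O(\rho x^{-2})$, where $\rho=(x/y)^{1/2}$.
\end{lemma}

\begin{proof}
1) Let $f>0$ be continuous and regularly varying with negative index, and let $j\ge0$. We claim that
\begin{equation}\label{transp}
|DF-jp_xF|\le f(x)\sqrt{g(x)}/x\quad\Longrightarrow\quad|F(t,x)|\le|F(0,y)|+Cf(x).
\end{equation}
Indeed $p_x\le0$, and $f(u)\le Cf(x)(x/u)^\epsilon$ for $u\ge x$ and some $\epsilon>0$. Integrating along the trajectory and using \eqref{vdiff}, we get
\[
|F(t,x)|-|F(0,y)|\le\int_x^y\frac{f(u)\sqrt{g(u)}\,du}{u\sqrt{v(u)-v(y)}}
\le Cf(x)\int_x^y\frac{(x/u)^\epsilon\,du}{u\sqrt{1-u/y}}\le Cf(x).
\]

2) Both $p$ and $\ell$ vanish at $t=0$. By \eqref{D},
\begin{gather*}
Dp_x=p_x^2-\tfrac12v'',\qquad Dp_{xx}=3p_xp_{xx}-\tfrac12v''',\qquad
Dp_{xxx}=4p_xp_{xxx}+3p_{xx}^2-\tfrac12v'''',\\
D\ell_x=p_x\ell_x+\tfrac12p_{xx},\qquad D\ell_{xx}=2p_x\ell_{xx}+p_{xx}\ell_x+\tfrac12p_{xxx}.
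\end{gather*}
Apply \eqref{transp} to these five equations in turn, with $f$ a multiple of $\sqrt g/x$, $\sqrt g/x^2$, $\sqrt g/x^3$, $1/x$ and $1/x^2$. This gives the bounds on $p$, as well as $\ell_x=O(1/x)$ and $\ell_{xx}=O(1/x^2)$. Since $y_x=e^{2\ell}\le1$, we get $y_{xx}=O(1/x)$ and $y_{xxx}=O(1/x^2)$. By \eqref{mu},
\begin{equation}\label{muy}
\mu(y)y_x=O(1/y),\qquad\partial_x(\mu(y)y_x)=O(1/(xy)).
\end{equation}
Thus $\omega=O(1/x)$ and $\omega_x=O(x^{-2})$. As $p\le\sqrt v$, it follows that $\RR=O(x^{-2})$.

3) Let $\alpha=2$, so that $g$ and $v$ are comparable. Put $\sigma=p/\sqrt v$. Then
\[
\partial_x^j(1-\sigma)=O(\rho/x^j),\qquad0\le j\le3 .
\]
For $y\le2x$ this follows from 2). For $y\ge2x$, write $\sigma=\sqrt{1-w}$ with $w=v(y)/v(x)$. Then $w\le1-c$ by \eqref{vdiff}, $w=O(\rho)$ by Potter's bound, and $\partial_x^jw=O(w/x^j)$ by the bounds on the derivatives of $y$.

Now $\tilde\ell=\ell+\frac14\log v$ satisfies $D\tilde\ell=\frac12\sqrt v\,\sigma_x$. So $\tilde\ell_x$ and $\tilde\ell_{xx}$ obey the last two equations of 2), with the final terms replaced by $O(\rho\sqrt g/x^2)$ and $O(\rho\sqrt g/x^3)$. Their values at $(0,y)$ are $O(1/y)$ and $O(1/y^2)$. Since $Dy=0$, we may apply \eqref{transp} to $\sqrt y\,\tilde\ell_x$ and then to $\sqrt y\,\tilde\ell_{xx}$. We obtain
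\[
\ell_x-\nu=O(\rho/x),\qquad\ell_{xx}-\nu'=O(\rho/x^2).
\]
With \eqref{mu} and \eqref{muy}, this shows that $2\RR$ differs from the left side of \eqref{star} by $O(\rho x^{-2})$.
\end{proof}

\begin{lemma}\label{bar}
There are $\eta,C>0$ with the following property. For each $\delta\in(0,1)$ and all sufficiently large $r$,
\[
|Z^r_t(x)/U(t,x)-1|\le\delta+C(r/x)^\eta,\qquad t\ge0,\ x\ge r .
\]
\end{lemma}

\begin{proof}
Let $q=p/\sqrt g$ and $\zeta=\log x-\epsilon\arctan q$, where $\epsilon>0$ satisfies $\epsilon|xg'/g|\le2$. By \eqref{D},
\[
-D\zeta=\frac{\sqrt g}x\Big(q+\epsilon\,\frac{1+q^2xg'/g}{2(1+q^2)}\Big)
\ge\frac{\sqrt g}x\Big(\frac q2+\frac\epsilon{2(1+q^2)}\Big)\ge c\,\frac{\sqrt g}x .
\]
By Lemma \ref{err}, $\partial_x^jq=O((1+q)/x^j)$ for $j=1,2$. Hence $\partial_x^j\zeta=O(x^{-j})$ for $j=1,2$. The same bounds hold for $\log y$.

Choose $0<\eta<1-\alpha/2$ if $\alpha<2$, and $\eta=1$ if $\alpha=2$. Set
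\[
\theta_1=e^{-\eta\zeta},\qquad\theta_2=1-(e^\zeta/y)^{1/2}.
\]
Then $x^{-\eta}\le\theta_1\le Cx^{-\eta}$ and $0\le\theta_2\le1$. Since $x\sqrt g\to\infty$, the term $D\theta_i$ dominates the other terms of $\LL\theta_i$. For large $x$ we thus have
\[
\LL\theta_1\ge c\,x^{-1-\eta}\sqrt g,\qquad\LL\theta_2\ge c\,\rho\,x^{-1}\sqrt g .
\]
By Lemma \ref{err}, $\RR=o(\LL\theta_1+\LL\theta_2)$ as $x\to\infty$, uniformly in $t$. Here we use $\theta_1$ if $\alpha<2$ and $\theta_2$ if $\alpha=2$.

Let $H^+=1+\delta(\theta_1+\theta_2)$ and $H^-=1-\delta\theta_2-r^\eta\theta_1$. On $x\ge r$ these functions are bounded independently of $r$. By \eqref{conj}, for large $r$, $UH^+$ is a supersolution and $UH^-$ a subsolution on $x\ge r$. Moreover $H^-\le1\le H^+$ and $H^-(t,r)\le0$. Apply It\^o's formula to $e^{-A_s}(UH^\pm)(t-s,B_s)$, which is bounded up to time $t\wedge T_r$. We get $UH^-\le Z^r\le UH^+$, which proves the lemma.
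\end{proof}

\begin{lemma}\label{larget}
The function $Y$ is regularly varying with index $2/(2+\alpha)$. For fixed $x\ge x_0$, $U(t,x)\sim\psi_+(x)\Theta_+(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Substitute $u=yz$ in $\TT(x,y)$ and differentiate in $y$. This gives
\[
y\TT_y=\frac xp+\int_x^y\Big(1+\frac12\,\frac{g(u)-g(y)}{v(u)-v(y)}\Big)\frac{du}{\sqrt{v(u)-v(y)}} .
\]
By Cauchy's mean value theorem, the inner quotient is a value of $g'/v'$ on $(u,y)$. So it is bounded, and it tends to $\alpha$ as $u\to\infty$, uniformly in $y$. A bounded range of $u$ contributes $O(1)$ as $y\to\infty$, while $\TT\to\infty$. Hence $y\TT_y\sim(1+\alpha/2)\TT$. Taking $x=x_0$ gives the first assertion.

For fixed $x$ we have $0\le y-Y(t)\le x-x_0$ and $p\to\sqrt{v(x)}$. Therefore
\[
e^{2\ell}=\frac1{p\TT_y}\sim\frac{2Y(t)}{(2+\alpha)t\sqrt{v(x)}},\qquad
S(t,x)=S(t)-\int_{x_0}^x\sqrt v+o(1),\qquad\kappa(y)\sim\kappa(Y(t)).
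\]
The second assertion follows from \eqref{defTh}.
\end{proof}

\subsection{Joining the two half-lines}

Write $\Theta_\pm=a_\pm e^{-S_\pm}$. The functions $a_\pm$ are regularly varying with non-positive indices. We modify them on $[0,1]$ so that they are positive and continuous on $[0,\infty)$. Put $\Theta=\Theta_++\Theta_-$ and $w(s)=(1+s)/\Theta(s)$.

\begin{lemma}\label{dom}
We have $\Theta(t-s)\le Cw(s)\Theta(t)$ for $0\le s\le t$. For large $r$ and $x>r$, $E_x[e^{-A_{T_r}}w(T_r)]<\infty$.
\end{lemma}

\begin{proof}
1) The function $f_\pm(t)=a_\pm(t)/(1+t)$ has negative index. By Karamata's Abelian theorem, it is comparable to the log-convex function $\int_1^\infty e^{-t/u}f_\pm(u)\,du/u$. Also $S_\pm$ is concave, since $S'=v(Y)/2$ decreases. So $\Theta(t)/(1+t)$ is comparable to a log-convex function $G$. The inequality $G(t-s)G(s)\le G(0)G(t)$ gives the first assertion.

2) Let $I=(r,\infty)$. Symmetry and $\pi^I_1\le1$ give $\pi^I_{2n+1}(x,u)\le Z^r_n(x)Z^r_n(u)$. Since $U_x/U$ is bounded, Lemmas \ref{bar} and \ref{larget} give $Z^r_n(u)\le Ce^{Cu}\Theta_+(n)$. As $W_u(T_r\le2)$ has Gaussian decay in $u$,
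\[
E_x[e^{-A_{T_r}};2n+1<T_r\le2n+3]\le\int_r^\infty\pi^I_{2n+1}(x,u)W_u(T_r\le2)\,du\le C_{x,r}\Theta_+(n)^2 .
\]
Now $w(s)\le(1+s)/\Theta_+(s)$, $S=S_+$ is Lipschitz, and $a_+$ and $1/a_+$ grow at most polynomially. So it suffices to prove that $(2S(n)-S(2n))/\log n\to\infty$. We have
\[
2S(n)-S(2n)\ge\int_0^n(S'(s)-S'(2s))\,ds .
\]
For large $s$, \eqref{vdiff} and Lemma \ref{larget} give $S'(s)-S'(2s)\ge cg(Y)$, where $Y=Y(s)$. Also $s\ge\TT(Y/2,Y)\ge cY/\sqrt{g(Y)}$. Hence $s(S'(s)-S'(2s))\ge cY\sqrt{g(Y)}\to\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Fix $\delta\in(0,1)$ and a correspondingly large $r$. For $x>r$,
\begin{equation}\label{dec}
Z_t(x)=Z^r_t(x)+E_x[e^{-A_{T_r}}Z_{t-T_r}(r);T_r\le t].
\end{equation}
By Lemmas \ref{bar} and \ref{larget}, $Z^r_t(x)=O(\Theta(t))$ for fixed $x$. By Theorem \ref{main}, $\Phi_t(r)$ is bounded and $Z_{t-s}(r)/Z_t(r)\to1$.

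1) We claim that $Z_t(0)/\Theta(t)$ is bounded. If not, choose $t_n\to\infty$ such that this ratio attains its maximum over $[0,t_n]$ at $t_n$, that these maxima tend to infinity, and that $\Phi_{t_n}\to\varphi\in\HH$. By Lemma \ref{dom}, $Z_{t_n-s}(r)\le Cw(s)Z_{t_n}(0)$. Divide \eqref{dec} by $Z_{t_n}(0)$. Dominated convergence gives $\varphi(x)=\varphi(r)E_x[e^{-A_{T_r}}]\le\varphi(r)$. So $\varphi$ is bounded near $+\infty$, and likewise near $-\infty$. This contradicts \S3.3.

2) Any sequence of times tending to infinity now has a subsequence along which
\[
Z_t/\Theta(t)\to f=c_+\psi_++c_-\psi_-,\qquad\Theta_\pm(t)/\Theta(t)\to\vartheta_\pm .
\]
Divide \eqref{dec} by $\Theta(t)$ and use Lemma \ref{dom} again. Along the subsequence,
\[
0\le f(x)-\lim Z^r_t(x)/\Theta(t)\le f(r).
\]
Divide by $\psi_+(x)$, apply Lemmas \ref{bar} and \ref{larget}, and let $x\to\infty$. We find $|c_+-\vartheta_+|\le\delta$. As $\delta$ is arbitrary, $c_+=\vartheta_+$, and similarly $c_-=\vartheta_-$. This proves the equivalent. The criterion follows from point 3 of Theorem \ref{main}.
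\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
The tails are admissible for large $x_0$, and $\Theta_+=\Theta_-$. By dominated convergence, $\TT(x_0,y)\sim d_\alpha\lambda^{-1/2}y^{1+\alpha/2}$. So $Y(t)\sim(\sqrt\lambda\,t/d_\alpha)^{2/(2+\alpha)}$. With $S'=v(Y)/2$, this gives both equivalents.

Next, $S(t)=\min_{E>0}\{tE/2+I(E)\}$, where $I(E)=\int_{x_0}^\infty\sqrt{(v-E)_+}\,du$. Let $I_0(E)=\int_0^\infty\sqrt{(\lambda u^{-\alpha}-E)_+}\,du$. Then
\[
I(E)-I_0(E)=\frac12\int_0^\infty\frac{n(E+z)}{\sqrt z}\,dz,\qquad n(z)=\big|\{u>x_0:v(u)>z\}\big|-(\lambda/z)^{1/\alpha}.
\]
The continuous function $n$ is $O(1+z^{1-1/\alpha})$ at $0$ and $O(z^{-1/\alpha})$ at infinity. If $2/3<\alpha<2$, dominated convergence shows that $I-I_0$ has a finite limit at $0$. The minimizers for $I$ and for $I_0$ both tend to $0$ as $t\to\infty$, so the difference of the two minima converges. By scaling, the minimum for $I_0$ is exactly a multiple of $t^{(2-\alpha)/(2+\alpha)}$, and the multiple must be $K$.
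\end{proof}

\begin{rem}\label{hardy}
Suppose that the tail densities $v_\pm$ tend to $0$ and belong to a Hardy field, as logarithmico-exponential functions do. Then $x^2v_\pm\to c_\pm\in[0,\infty]$.

If $c_+=c_-=\infty$, l'H\^opital's rule gives \eqref{adm}, and Theorem \ref{slow} applies. If $c_+=c_-<\infty$, Theorem \ref{crit} applies. Suppose finally that $c_+<c_-$, the other case being symmetric. By \eqref{psi}, $\psi_-(-r)$ increases with $V$. Compare $V$ with a smaller potential whose left tail is $c'/x^2$, where $c_+<c'<c_-$. Lemma \ref{ric} gives $\psi_+(r)/\psi_-(-r)\to0$, so Theorem \ref{crit} applies again. Thus \eqref{form} holds, with explicit $\Theta_\pm$, for all these potentials.
\end{rem}

\section{Some cases of non-convergence}\label{Sneg}

\begin{theorem}\label{neg}
\begin{enumerate}
\item Let $\overline V$ be a positive Radon measure. The penalization converges for every non-zero positive $V\le\overline V$ if and only if
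\[
\int_0^\infty y\,\overline V(dy)<\infty\qquad\text{or}\qquad\int_{-\infty}^0|y|\,\overline V(dy)<\infty .
\]
Otherwise, for some $V\le\overline V$, every point of the non-trivial segment $\HH$ is a limit point of $\Phi_t$.
\item There is a bounded even function $v>0$, tending to $0$ at infinity, such that the penalization converges for $v(y)dy$ but not for $v(y)dy+\delta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of point 1]
Let $m_+(r)=\int_{(0,r]}yV(dy)$, and define $m_-$ by reflection. Suppose that $rV((r,\infty))\to0$. Then $\psi_+(y)\sim y\psi_+'(y)$ by Lemma \ref{ric}, and $yV(\{y\})\to0$. So $d\psi_+'=\psi_+dV$ gives $d\log\psi_+'=(1+o(1))\,yV(dy)$. Hence $\psi_+(r)/r$ has a finite positive limit if $m_+(\infty)<\infty$, and otherwise
\begin{equation}\label{logm}
\log(\psi_+(r)/r)\sim m_+(r).
\end{equation}

Assume that $m_+(\infty)<\infty$, which implies \eqref{tail} with $c=0$. By convexity, $\psi_-(-r)/r$ has a limit in $(0,\infty]$. If this limit is infinite, then $\psi_+(r)/\psi_-(-r)\to0$. If it is finite, then $\int_{-\infty}^0\psi_-dV<\infty$, so $m_-(\infty)<\infty$. In both cases Theorem \ref{crit} gives convergence. The case $m_-(\infty)<\infty$ is symmetric.

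Assume now that both moments of $\overline V$ are infinite. Multiply $\overline V$ on each interval $\pm(2^n,2^{n+1}]$ by a constant in $[0,1]$, so that the first moments of these intervals tend to $0$ but have infinite sum on each side. The new measure has both tails $o(1/r)$. Let $V$ be its restriction to
\[
\bigcup_j(r_{2j},r_{2j+1}]\ \cup\ \bigcup_j[-r_{2j+2},-r_{2j+1}).
\]
Here $r_j\uparrow\infty$ is chosen inductively so that $m_+\ge2m_-+j$ at $r_{2j+1}$, and $m_-\ge2m_++j$ at $r_{2j+2}$. By \eqref{logm} and its mirror image, the continuous function $\psi_+(r)/\psi_-(-r)$ has lower limit $0$ and upper limit $\infty$. The conclusion follows from \eqref{critf}.
\end{proof}

\begin{proof}[Proof of point 2]
a) We build even step functions $v_0=1\ge v_1\ge\cdots$. Suppose that $v_{2n}\ge2^{-n}$, with equality outside a compact set. To get $v_{2n+1}$, lower $v_{2n}$ to $2^{-n-1}$ on $\{R\le|y|\le2R\}$, with $R$ large. To get $v_{2n+2}$, lower $v_{2n+1}$ to $2^{-n-1}$ on $\{|y|\ge R'\}$, with $R'>2R$ large. Let $\Phi^j_t$ correspond to $V_j=v_j\,dy+\delta_1$.

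For $j=2n$, the measure $V_j-2^{-n}dy$ is positive with compact support. By Theorem \ref{crit}, $\Phi^j_t$ tends to a function $\varphi_j$ which is affine near $\pm\infty$, with opposite slopes. So $\Delta_j(x)=\varphi_j(x)-\varphi_j(-x)$ is bounded. On $(1,\infty)$ it solves $\Delta_j''=(v_j-2^{-n})\Delta_j$, so $|\Delta_j|$ is convex there. Hence
\begin{equation}\label{even}
|\varphi_j(x)-\varphi_j(-x)|\le|\varphi_j(1)-\varphi_j(-1)|,\qquad x\ge1 .
\end{equation}

For $j=2n+1$ and $R$ large, $V_j$ satisfies $\gamma\le2^{-n-1}+\pi^2/R^2<2^{-n}=\gamma_\pm$. By Theorem \ref{main}, $\Phi^j_t$ tends to some $\varphi_j$. By \eqref{half} and symmetry, $\varphi_j(x)$ and $\varphi_j(-x)$ are proportional for large $x$. They solve the same equation on $(1,\infty)$, so
\begin{equation}\label{odd}
\varphi_j(-x)/\varphi_j(x)\ \text{ is constant on }[1,\infty).
\end{equation}

b) At step $j\ge1$, choose $t_j\ge j$ such that $|\Phi^j_{t_j}-\varphi_j|\le1/j$ on $[-j,j]$. Changing a potential outside $(-R,R)$ changes $Z_t(x)$ by at most $W_x(\tau_{(-R,R)}\le t)$. So we can make all later changes so far away that, for $v=\lim v_j$ and $V=v\,dy+\delta_1$,
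\[
|\Phi_{t_j}-\varphi_j|\le2/j\quad\text{on }[-j,j].
\]
The function $v$ is even and positive, and it tends to $0$ at infinity. The penalization converges for $v\,dy$ by Theorem \ref{main}.

c) Suppose that it also converges for $V$, with $\Phi_t\to\varphi$. Then $\varphi_j\to\varphi$, so $\varphi$ satisfies both \eqref{even} and \eqref{odd}. Here $\gamma=0$, so $\varphi$ is unbounded. The constant in \eqref{odd} must therefore be $1$. Thus $\Delta(x)=\varphi(x)-\varphi(-x)$ vanishes for $|x|\ge1$. On $(-1,1)$ it solves $\Delta''=v\Delta$, so it vanishes there too. Hence $\varphi$ is even. But $\varphi''$ has an atom at $1$ and none at $-1$, a contradiction.
\end{proof}

\end{document}
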